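\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Real}{Re}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\DD}{{\mathcal D}}

\title[Ruelle zeta function at zero]%
{The order of the Ruelle zeta function at zero:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyatlov and Zworski proved that the Ruelle zeta function of a closed oriented
surface $\Sigma$ of negative curvature has a zero of order $-\chi(\Sigma)$ at the
origin. We give a short proof which compares the forward and backward resolvents
of the flow. The Cauchy--Schwarz inequality takes the place of their
semiclassical commutator estimate.
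\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $(\Sigma,g)$ be a closed oriented surface whose Gaussian curvature is
negative. Its Ruelle zeta function \cite{Ru} is given for large $\Real s$ by
\begin{equation}
\label{e:zeta}
\zeta_R(s)=\prod_\gamma\big(1-e^{-s\ell_\gamma}\big),
\end{equation}
where $\gamma$ runs over the primitive closed orbits of the geodesic flow and
$\ell_\gamma$ is the period. It extends meromorphically to $\mathbb C$ by the
work of Giulietti--Liverani--Pollicott~\cite{GLP} and
Dyatlov--Zworski~\cite{DZ16}. The purpose of this note is to give a simpler
proof of the following result of Dyatlov and Zworski~\cite{DZ17}.

\begin{theo}
For every closed oriented $C^\infty$ Riemannian surface $(\Sigma,g)$ of negative
curvature, with Euler characteristic $\chi(\Sigma)$, the function
$s^{\chi(\Sigma)}\zeta_R(s)$ is holomorphic and nonzero at $s=0$.
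\end{theo}

\noindent\textbf{Remarks.}
1. Like the original proof, ours covers every contact Anosov flow with orientable
stable and unstable bundles on a closed connected 3-manifold $M$. The order of
$\zeta_R$ at zero is then $b_1(M)-2$, where $b_1$ is the first Betti number.

\noindent
2. Apart from textbook facts, we use only the meromorphic continuation theorem
of~\cite{DZ16}, stated below as Proposition~\ref{p:resolvent}
and formula~\eqref{e:order}. The proof in~\cite{DZ17} starts from the same
statements. They do not involve the contact structure, and they leave both the
order and the rank of the pole of the resolvent undetermined.

\smallskip

In constant curvature the theorem comes from the Selberg trace formula, see
Fried~\cite{Fr}. The method of~\cite{DZ17} has been extended to surfaces with
boundary by Hadfield~\cite{Ha}, to other Anosov 3-flows and unitary twists by
Ceki\'c--Paternain~\cite{CP20,CP25}, and to generic nonunitary twists by
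Humbert--Tao~\cite{HT}. The order at zero is not always topological: it can jump
under a time change~\cite{CP20}, or under a perturbation of a hyperbolic metric
in dimension three~\cite{CDDP}.

The order of $\zeta_R$ at zero is an alternating sum of ranks of the residue
$\Pi_+$ of the resolvent of the flow, acting on differential forms. The
difficulty is to exclude Jordan blocks on 1-forms. In~\cite{DZ17} both this step
and the case of functions rest on a regularity theorem,
\cite[Lemma~2.3]{DZ17}. Its proof uses semiclassical quantization, an escape
function, the sharp G\aa rding inequality and an iteration in the semiclassical
parameter.

We compare $\Pi_+$ instead with the residue $\Pi_-$ for the reversed flow. Their
ranges are singular in disjoint sets of directions, so a form lying in both is
smooth. On functions, $\Pi_+=\Pi_-$ by the mean ergodic theorem. Let $X$ be the
generator of the flow and $\alpha$ the contact form. For a smooth closed 1-form
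$w$ and $f=\iota_Xw$ we have the two identities
\begin{equation}
\label{e:idea}
\Pi_-w-\Pi_+w=d(Sf),\qquad
\int_M\alpha\wedge w\wedge\Pi_+w=\tfrac12\langle Sf,f\rangle,
\end{equation}
where $S=\lim_{s\to0+}2s(s^2-X^2)^{-1}$ is a nonnegative operator on smooth
functions of mean zero. If $\Pi_+w$ is the eigenvector of a nontrivial Jordan
block, then the integral vanishes by Stokes's theorem. The Cauchy--Schwarz
inequality then gives $\Pi_+w=\Pi_-w$. This form is therefore smooth, and
hyperbolicity forces it to be zero.

Thus no microlocal estimate is needed once the continuation is known. Since we
work with the range of $\Pi_+$ itself, we also avoid its identification with a
space of solutions by means of anisotropic Sobolev spaces
\cite[Lemma~2.2]{DZ17}. A partition of unity replaces the parametrix for the
Hodge Laplacian in \cite[Lemma~2.1]{DZ17}.

The individual ideas have earlier sources. The operator $S$ is due to
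Guillarmou~\cite[Theorem~1.1]{Gu}, as is the observation that $Sf=0$ gives
regularity because the forward and backward solutions of $X\psi=f$ agree. Its
nonnegativity, and the consequence that $\langle Sf,f\rangle=0$ implies $Sf=0$,
are familiar in inverse problems, see \cite[\S4]{GL} and~\cite{CL}. The quantity
$\langle Sf,f\rangle$ is an asymptotic variance, and covariance forms on $H^1$
appear already in Katsuda--Sunada~\cite{KS}. The use of $\Pi_+$ as a chain map
homotopic to the identity is from Dang--Rivi\`ere~\cite{DR}.
From~\cite{DZ17} we keep the treatment degree by degree, the vanishing of smooth
invariant forms, the identity~\eqref{e:du}, and the idea of testing a Jordan
block against a smooth closed form. What this note adds is the deduction of the
theorem from~\eqref{e:idea}, which we have not seen in the literature. Everything
we need from the works in this paragraph is proved below.

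%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ingredients}

\subsection{Differential forms and wavefront sets}

Let $M$ be a closed manifold. We write $C^\infty$ and $\DD'$ for the spaces of
smooth and distributional differential forms on $M$, of all degrees. For a closed
cone $\Gamma\subset T^*M$, let $\DD'_\Gamma$ consist of those $u\in\DD'$ whose
wavefront set $\WF(u)\subset T^*M\setminus0$ lies in $\Gamma$, with the notion of
convergence of \cite[\S8.2]{Ho}. Differential operators act continuously on
$\DD'_\Gamma$, and $C^\infty$ is sequentially dense in it
\cite[Theorem~8.2.3]{Ho}. A form is smooth exactly when its wavefront set is
empty. For a scalar distribution $\psi$ we have
\begin{equation}
\label{e:wf}
\WF(\psi)=\WF(d\psi)
\end{equation}
by \cite[Theorem~8.3.1]{Ho}, since each nonzero covector is noncharacteristic
for some $\partial_{x_j}$.

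\begin{lemm}
\label{l:closed}
Each closed 1-form $v\in\DD'_\Gamma$ equals $w+d\psi$ for a smooth closed 1-form
$w$ and a scalar distribution $\psi\in\DD'_\Gamma$.
\end{lemm}

\begin{proof}
Cover $M$ by coordinate balls $U_i$, with a subordinate partition of unity
$\rho_i$. The Poincar\'e lemma for distributions gives $v=d\psi_i$ on $U_i$, and
the differences $\psi_j-\psi_i$ are locally constant. Put
$\psi=\sum_i\rho_i\psi_i$. Then $\psi_j-\psi=\sum_i\rho_i(\psi_j-\psi_i)$ is
smooth on $U_j$, so $w=v-d\psi$ is smooth. By~\eqref{e:wf}, $\WF(\psi)=\WF(v)$.
\end{proof}

\subsection{Contact Anosov flows and geodesic flows}
\label{s:contact}

From now on $M$ is a closed connected 3-manifold with a contact form $\alpha$,
oriented by the volume form $\mu=\alpha\wedge d\alpha$. The Reeb field $X$ is
defined by $\iota_X\alpha=1$ and $\iota_Xd\alpha=0$. Its flow $\varphi_t$
preserves $\alpha$ and $\mu$, and we write $\LL=d\iota_X+\iota_Xd$ for the Lie
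derivative. For any 1-form $u\in\DD'$, applying $\iota_X$ to $u\wedge\mu=0$
gives $u\wedge d\alpha=(\iota_Xu)\mu$. Hence by Stokes's theorem
\begin{equation}
\label{e:stokes}
\int_M\alpha\wedge du=\int_M(\iota_Xu)\,\mu .
\end{equation}

We assume that $\varphi_t$ is Anosov. This means that there is a continuous
invariant splitting $TM=\RR X\oplus E_u\oplus E_s$ such that $d\varphi_t$
contracts $E_s$ exponentially as $t\to+\infty$ and $E_u$ exponentially as
$t\to-\infty$. Let $E_u^*$ and $E_s^*$ be the annihilators of $\RR X\oplus E_u$
and $\RR X\oplus E_s$, and put
\[
\DD'_+=\DD'_{E_u^*},\qquad \DD'_-=\DD'_{E_s^*}.
\]

\begin{lemm}
\label{l:both}
If $v\in\DD'_+\cap\DD'_-$ is a closed 1-form and $\iota_Xv=0$, then $v=0$.
\end{lemm}

\begin{proof}
The form $v$ is smooth because $E_u^*\cap E_s^*$ is the zero section. Since
$\LL v=0$, we have $v(z)=v(d\varphi_tz)$ for all $z\in TM$ and $t\in\RR$. Letting
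$t\to\pm\infty$ shows that $v$ vanishes on $E_s$ and $E_u$. It vanishes on $X$ by
assumption.
\end{proof}

If $\Sigma$ is a connected surface as in the theorem, then its geodesic flow on
$M=S^*\Sigma$ is a contact Anosov flow \cite[Theorem~3.9.1]{Kl}, and $E_u,E_s$
are orientable \cite[Lemma~B.1]{GLP}. In the Gysin sequence
\[
0\to H^1(\Sigma;\RR)\to H^1(M;\RR)\to H^0(\Sigma;\RR)\to H^2(\Sigma;\RR)
\]
the last arrow is multiplication by the Euler class. It is injective, as
$\chi(\Sigma)<0$ by the Gauss--Bonnet theorem. Therefore
\begin{equation}
\label{e:betti}
b_1(S^*\Sigma)=b_1(\Sigma)=2-\chi(\Sigma).
\end{equation}

\subsection{The two resolvents}

For large $\Real s$, the forward and backward resolvents are defined on smooth
forms by
\begin{equation}
\label{e:R}
R_\pm(s)=(s\pm\LL)^{-1}=\int_0^\infty e^{-st}\varphi_{\mp t}^*\,dt .
\end{equation}
The next statement holds for every Anosov flow.

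\begin{prop}[{\cite[\S3.2 and Proposition~3.3]{DZ16}}]
\label{p:resolvent}
The operators $R_\pm(s):C^\infty\to\DD'$ extend meromorphically to
$s\in\mathbb C$. For some $J\geq1$ they have the expansions
\[
R_\pm(s)=\sum_{j=1}^J\frac{(\mp\LL)^{j-1}\Pi_\pm}{s^j}+G_\pm+\mathcal O(s),
\qquad s\to0 .
\]
Here $\Pi_\pm$ and $G_\pm$ extend to sequentially continuous operators
$\DD'_\pm\to\DD'$, and the range of $\Pi_\pm$ is a finite dimensional subspace of
$\DD'_\pm$.
\end{prop}

In the notation of~\cite{DZ16} we have $R_+(s)=-i\mathbf R(is)$, and the lower
sign is the same result for $-X$. The mapping properties are the wavefront set
bounds \cite[(3.7)]{DZ16} combined with \cite[Theorem~8.2.13]{Ho}. This approach
to the resolvent goes back to Faure--Sj\"ostrand~\cite{FS}.

The pullbacks $\varphi_t^*$ commute with $d$, with $\iota_X$, and with
multiplication by $\alpha$ and by $d\alpha$. By analytic continuation,
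\emph{so do $\Pi_\pm$ and $G_\pm$}; we use this freely. Comparing powers of $s$
in $R_\pm(s)(s\pm\LL)=I$ gives
\begin{equation}
\label{e:homotopy}
\Pi_\pm=I\mp G_\pm\LL,\qquad \LL^J\Pi_\pm=0 .
\end{equation}
By density all these identities hold on $\DD'_\pm$. The operators $\Pi_\pm$ and
$G_\pm$ also commute with complex conjugation, so their ranks can be computed
over $\RR$. We take all forms to be real from now on.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof}

Let $\varphi_t$ be a contact Anosov flow as in \S\ref{s:contact}, with $E_u$ and
$E_s$ orientable, and define $\zeta_R$ by~\eqref{e:zeta}.

\subsection{The zeta function and the residue}

For $k=0,1,2$ put
\[
V_k=\{\Pi_+a\colon a\text{ is a smooth $k$-form},\ \iota_Xa=0\}.
\]
According to \cite[(2.5) and \S4]{DZ16}, $\zeta_R=\zeta_1/(\zeta_0\zeta_2)$,
where $\zeta_k$ is entire and vanishes at $s=0$ to order $\dim V_k$. Thus
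\begin{equation}
\label{e:order}
\operatorname{ord}_{s=0}\zeta_R=\dim V_1-\dim V_0-\dim V_2 .
\end{equation}

\begin{prop}
\label{p:main}
We have $V_0=\RR$ and $V_2=\RR\,d\alpha$. The map $w\mapsto\Pi_+w$ on smooth
closed 1-forms induces an isomorphism $H^1(M;\RR)\to V_1$.
\end{prop}

It follows that the order in~\eqref{e:order} is $b_1(M)-2$. By~\eqref{e:betti}
this proves the theorem for connected $\Sigma$, and the general case follows by
taking the product over the components. It remains to prove
Proposition~\ref{p:main}.

\subsection{Functions and 2-forms}

We write $\langle f,h\rangle=\int_Mfh\,\mu$, and take mean values with respect
to $\mu$.

\begin{lemm}
\label{l:functions}
Let $f$ be a smooth function.
\begin{enumerate}
\item Both $\Pi_+f$ and $\Pi_-f$ are equal to the mean value of $f$.
\item If $f$ has mean zero and $\langle G_+f,f\rangle=0$, then $(G_++G_-)f$ is
constant.
\end{enumerate}
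\end{lemm}

\begin{proof}
On the complex space $L^2(M,\mu)$ we have $\varphi_t^*=e^{itA}$ with $A$
self-adjoint. Hence on functions the integral~\eqref{e:R} converges for all
$\Real s>0$, and there $R_\pm(s)=(s\pm iA)^{-1}$.

(1) Let $P$ be the orthogonal projection onto $\ker A$. By the spectral theorem,
$sR_\pm(s)f\to Pf$ in $L^2$ as $s\to0+$. So the pole of $R_\pm(s)f$ at zero is at
most simple, and
\[
\Pi_+f=Pf=\Pi_-f .
\]
The closed form $dPf$ lies in $\DD'_+\cap\DD'_-$, and $\iota_XdPf=XPf=0$. By
Lemma~\ref{l:both}, $Pf$ is constant. It is the mean value of $f$ because
$\langle Pf,1\rangle=\langle f,1\rangle$.

(2) On smooth functions of mean zero, part (1) and its proof show that
$R_\pm(s)\to G_\pm$ weakly as $s\to0$. On this space the bilinear form
\[
Q(f,h):=\langle(G_++G_-)f,h\rangle
=\lim_{s\to0+}\Big\langle\frac{2s}{s^2+A^2}\,f,h\Big\rangle
\]
is therefore symmetric and nonnegative. Also $Q(f,f)=2\langle G_+f,f\rangle$,
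since $R_-(s)=R_+(s)^*$ for $s>0$. If this number is zero, the Cauchy--Schwarz
inequality gives $Q(f,h)=0$ for all smooth $h$ of mean zero. This says that
$(G_++G_-)f$ is constant.
\end{proof}

Part (1) gives $V_0=\RR$. The smooth 2-forms killed by $\iota_X$ are the
multiples $f\,d\alpha$, and $\Pi_+(f\,d\alpha)=(\Pi_+f)\,d\alpha$, so
$V_2=\RR\,d\alpha$. Finally, $\Pi_+d\psi=d\Pi_+\psi=0$ for smooth functions
$\psi$, and by density
\begin{equation}
\label{e:exact}
\Pi_+d\psi=0\quad\text{for all scalar }\psi\in\DD'_+ .
\end{equation}

\subsection{1-forms}

The first of the two remaining lemmas shows that the map $H^1(M;\RR)\to V_1$ is
well defined and injective. Its proof contains the identities~\eqref{e:idea},
with $S=G_++G_-$.

\begin{lemm}
\label{l:into}
Let $w$ be a smooth closed 1-form. Then $\Pi_+w\in V_1$, and
\[
w\text{ is exact}\quad\Longleftrightarrow\quad\Pi_+w=0
\quad\Longleftrightarrow\quad\int_M\alpha\wedge w\wedge\Pi_+w=0 .
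\]
\end{lemm}

\begin{proof}
The function $f=\iota_Xw$ has mean zero by~\eqref{e:stokes}. Thus $\Pi_+f=0$, and
$\Pi_+w=\Pi_+(w-f\alpha)\in V_1$. Since $\LL w=df$, formula~\eqref{e:homotopy}
reads
\begin{equation}
\label{e:Piw}
\Pi_\pm w=w\mp dG_\pm f .
\end{equation}
If $w$ is exact, then $\Pi_+w=0$ by~\eqref{e:exact}. If $\Pi_+w=0$, then
$w=dG_+f$, and $G_+f$ is smooth by~\eqref{e:wf}. This proves the first
equivalence.

Next, \eqref{e:Piw} and~\eqref{e:stokes} give
\[
\int_M\alpha\wedge w\wedge\Pi_+w
=\int_M\alpha\wedge d\big((G_+f)\,w\big)=\langle G_+f,f\rangle .
\]
Suppose that this vanishes. By part (2) of Lemma~\ref{l:functions},
\[
\Pi_-w-\Pi_+w=d(G_++G_-)f=0 .
\]
So $\Pi_+w$ lies in $\DD'_+\cap\DD'_-$. It is closed and killed by $\iota_X$,
hence zero by Lemma~\ref{l:both}. The converse is clear.
\end{proof}

The second lemma gives surjectivity and completes the proof of
Proposition~\ref{p:main}.

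\begin{lemm}
\label{l:onto}
Every element of $V_1$ equals $\Pi_+w$ for some smooth closed 1-form $w$.
\end{lemm}

\begin{proof}
Let $u=\Pi_+a\in V_1$, with $a$ smooth and $\iota_Xa=0$. Write
$\alpha\wedge da=h\mu$. By~\eqref{e:stokes} the function $h$ has mean zero, so
$\alpha\wedge du=(\Pi_+h)\mu=0$. Applying $\iota_X$ and using $\iota_Xu=0$, we
obtain
\begin{equation}
\label{e:du}
du=\alpha\wedge\LL u\quad\text{for all }u\in V_1 .
\end{equation}

Now take $v\in V_1$ with $\LL v=0$. It is closed by~\eqref{e:du}, so
Lemma~\ref{l:closed} gives $v=w+d\psi$ with $w$ smooth and closed and
$\psi\in\DD'_+$. By~\eqref{e:homotopy} and~\eqref{e:exact},
\[
v=\Pi_+v=\Pi_+w .
\]

It therefore suffices to show that $\LL=0$ on $V_1$. The operator $\LL$ maps
$V_1$ to itself, and is nilpotent there by~\eqref{e:homotopy}. If it were
nonzero, there would be $u\in V_1$ with $v:=\LL u\neq0$ and $\LL v=0$. Write
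$v=\Pi_+w$ as above. Then~\eqref{e:du} and Stokes's theorem give
\[
\int_M\alpha\wedge w\wedge\Pi_+w=-\int_Mw\wedge\alpha\wedge\LL u
=-\int_Mw\wedge du=0 .
\]
By Lemma~\ref{l:into} we get $v=\Pi_+w=0$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{CDDP22}

\bibitem[CDDP22]{CDDP} M.~Ceki\'c, B.~Delarue, S.~Dyatlov and G.~P.~Paternain,
\emph{The Ruelle zeta function at zero for nearly hyperbolic 3-manifolds},
Invent. Math. \textbf{229} (2022), 303--394.

\bibitem[CL21]{CL} M.~Ceki\'c and T.~Lefeuvre,
\emph{The holonomy inverse problem}, arXiv:2105.06376.

\bibitem[CP20]{CP20} M.~Ceki\'c and G.~P.~Paternain,
\emph{Resonant spaces for volume-preserving Anosov flows},
Pure Appl. Anal. \textbf{2} (2020), 795--840.

\bibitem[CP25]{CP25} M.~Ceki\'c and G.~P.~Paternain,
\emph{Resonant forms at zero for dissipative Anosov flows},
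Geom. Topol. \textbf{29} (2025), 3635--3716.

\bibitem[DR17]{DR} N.~V.~Dang and G.~Rivi\`ere,
\emph{Topology of Pollicott--Ruelle resonant states}, arXiv:1703.08037.

\bibitem[DZ16]{DZ16} S.~Dyatlov and M.~Zworski,
\emph{Dynamical zeta functions for Anosov flows via microlocal analysis},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 543--577.

\bibitem[DZ17]{DZ17} S.~Dyatlov and M.~Zworski,
\emph{Ruelle zeta function at zero for surfaces},
Invent. Math. \textbf{210} (2017), 211--229.

\bibitem[FS11]{FS} F.~Faure and J.~Sj\"ostrand,
\emph{Upper bound on the density of Ruelle resonances for Anosov flows},
Comm. Math. Phys. \textbf{308} (2011), 325--364.

\bibitem[Fr86]{Fr} D.~Fried,
\emph{Fuchsian groups and Reidemeister torsion},
Contemp. Math. \textbf{53} (1986), 141--163.

\bibitem[GLP13]{GLP} P.~Giulietti, C.~Liverani and M.~Pollicott,
\emph{Anosov flows and dynamical zeta functions},
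Ann. of Math. \textbf{178} (2013), 687--773.

\bibitem[GL21]{GL} S.~Gou\"ezel and T.~Lefeuvre,
\emph{Classical and microlocal analysis of the X-ray transform on Anosov
manifolds}, Anal. PDE \textbf{14} (2021), 301--322.

\bibitem[Gu17]{Gu} C.~Guillarmou,
\emph{Invariant distributions and X-ray transform for Anosov flows},
J. Differential Geom. \textbf{105} (2017), 177--208.

\bibitem[Ha18]{Ha} C.~Hadfield,
\emph{Zeta function at zero for surfaces with boundary}, arXiv:1803.10982.

\bibitem[H\"o90]{Ho} L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators I},
second edition, Springer, 1990.

\bibitem[HT26]{HT} T.~Humbert and Z.~Tao,
\emph{Generic twisted Pollicott--Ruelle resonances and zeta function at zero},
arXiv:2602.12166.

\bibitem[KS90]{KS} A.~Katsuda and T.~Sunada,
\emph{Closed orbits in homology classes},
Publ. Math. IH\'ES \textbf{71} (1990), 5--32.

\bibitem[Kl95]{Kl} W.~Klingenberg,
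\emph{Riemannian Geometry}, second edition, de Gruyter, 1995.

\bibitem[Ru76]{Ru} D.~Ruelle,
\emph{Zeta-functions for expanding maps and Anosov flows},
Invent. Math. \textbf{34} (1976), 231--242.

\end{thebibliography}

\end{document}
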